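\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\C{\mathbb C}\def\D{\mathbb D}\def\T{\mathbb T}\def\N{\mathbb N}\def\R{\mathbb R}
\def\A{\mathcal A}\def\K{\mathcal K}\def\tz{\Theta}\def\ep{\varepsilon}
\def\re{\operatorname{Re}}\def\ls{\lesssim}\def\emb{\hookrightarrow}

\title{Density and Reiteration in the Complex Interpolation\\ of Quasi-Banach Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the inner and the outer complex interpolation methods of Kalton and Mitrea are different, because the intersection of a couple need not be dense in the outer space. We also show that the reiteration theorem and Wolff's theorem fail for both methods. In each counterexample one endpoint is a Banach space and the other is a dense copy of $\ell_p$, with any $p\in(0,1)$. In a precise sense, any failure of local convexity suffices. For analytically convex lattices of functions, separable or not, the two methods agree and all three theorems hold. Finally, we construct another extension of Calder\'on's method, defined on all $p$-Banach couples, for which density and reiteration are true.
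\end{abstract}

\section{Introduction}

Much of the usefulness of Calder\'on's complex method \cite{Ca} comes from three theorems. For a Banach couple, $X_0\cap X_1$ is dense in $[X_0,X_1]_\tz$. Interpolating twice gives nothing new \cite{Ca,Cw}. Two overlapping scales can be glued into one (Wolff \cite{Wo}). The proofs use vector-valued integration or duality, and these tools are lost for Hardy, tent, Besov, Triebel-Lizorkin and Morrey spaces with an exponent below $1$. This article determines what happens to the three theorems without local convexity.

After several earlier variants (see, e.g., \cite{CMS}), Kalton and Mitrea \cite{KM} in 1998 carried Calder\'on's definition over to quasi-Banach couples with analytically convex sum. Their method has an outer form $[X_0,X_1]_\tz$, which is the literal extension, and an inner form $[X_0,X_1]^i_\tz$, in which the intersection is dense by construction. The following questions arise.
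\begin{itemize}
\item Do the two forms agree? This has been open since their introduction; see \cite{KM,KMM,Yu} and Yuan, Sickel and Yang \cite[Subsection 2.4.1]{YSY}. It is the reason why the formulas of \cite{YSY} for two non-separable quasi-Banach spaces concern the inner method only.
\item Does the reiteration theorem hold?
\item Does Wolff's theorem hold? Egert and Kosmala \cite{EK} point out that this is unknown, and that it leaves a gap in an argument of \cite{AA}.
\end{itemize}

The closest earlier results concern analytically convex lattices of functions. If both lattices are separable, both methods give the Calder\'on product \cite{KM,KMM}. Egert and Kosmala \cite{EK} removed one separability assumption and deduced a Wolff theorem with one non-separable endpoint. Without separability, Yuan \cite{Yu} identified the inner space, extending Shestakov's theorem for Banach lattices.

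We answer all three questions in the negative (Theorems \ref{A}, \ref{B} and \ref{C}). Each counterexample can be taken to be a dense embedding of $\ell_p$ into a separable Banach space. Thus both endpoints are separable and analytically convex, both have separating duals, and their sum is a Banach space. The same constructions show that density and reiteration characterize local convexity (Corollary \ref{char}).

There are two positive counterparts. On analytically convex lattices all three answers are yes, with no further assumption (Theorem \ref{D}). Moreover, density and reiteration can be restored for all $p$-Banach couples by changing the method, without changing its values on Banach couples or on these lattices (Theorem \ref{E}).

Our first two counterexamples start from Aleksandrov's observation \cite{Al} that the Cauchy kernel defines a non-zero analytic function with values in $L_p/H_p$ which vanishes on the unit circle; see also \cite{Ka1,Ka2}. That quotient is not an admissible endpoint. The new point is that it can appear in the interior of a scale whose endpoints are well behaved.

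\subsection*{Plan of the article}

Section \ref{s2} contains the results on the inner and the outer method, and Section \ref{s3} introduces the new method. All proofs are in Section \ref{s4}. The main results quoted from the literature are stated in the Appendix.

\subsection*{Notation}

All spaces are complex. We write $S_0:=\{0<\re z<1\}$, $S:=\overline{S_0}$, and $\D$, $\T$ for the unit disc and circle. By $\phi_\tz$ we denote a conformal map of $S_0$ onto $\D$ with $\phi_\tz(\tz)=0$, extended continuously to $S$. A $p$-Banach space is a complete quasi-normed space with $\|x+y\|^p\le\|x\|^p+\|y\|^p$. Every quasi-Banach space can be renormed in this way for some $p\in(0,1]$. The symbol $\emb$ denotes a continuous embedding, and $A\ls B$ means $A\le CB$. Identities between spaces are meant with equivalent quasi-norms.

\section{The inner and the outer complex method}\label{s2}

\subsection{Basics}

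A quasi-Banach space $X$ is \emph{analytically convex} if $\|P(0)\|\ls\max_{\T}\|P\|$ for all polynomials $P:\C\to X$. A function with values in $X$ is \emph{analytic} if it is locally the sum of a power series.

\begin{definition}[\cite{KM}]
Let $(X_0,X_1)$ be a quasi-Banach couple with analytically convex sum. Let $\A$ consist of the bounded continuous functions $f:S\to X_0+X_1$ which are analytic in $S_0$ and for which $t\mapsto f(j+it)$ is bounded and continuous into $X_j$, $j\in\{0,1\}$. Put
\[
\|f\|_\A:=\max_j\sup_t\|f(j+it)\|_{X_j}.
\]
Let $\A_0$ be the closure in $\A$ of the functions with $f(S_0)\subset X_0\cap X_1$. For $\tz\in(0,1)$, the \emph{outer space} $[X_0,X_1]_\tz$ and the \emph{inner space} $[X_0,X_1]^i_\tz$ are the images of $\A$ and of $\A_0$ under $f\mapsto f(\tz)$, with the quotient quasi-norms.
\end{definition}

Both spaces are complete. The inner space embeds into the outer one and contains $X_0\cap X_1$ as a dense subspace. The left endpoint of our counterexamples can be any space of the following kind.

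\begin{definition}
A \emph{thin lattice} is a $p$-Banach lattice $E$ of sequences, $p\in(0,1)$, such that the finitely supported sequences are dense, the unit vectors satisfy $\|e_i\|_E=1$, $\|a\|_{\ell_1}\le\|a\|_E$, and
\[
\omega_E(m):=\sup_{\|a\|_E\le1}\sum_{k>m}a_k^*\longrightarrow0\qquad(m\to\infty).
\]
Here $a^*$ is the decreasing rearrangement of $|a|$.
\end{definition}

The basic example is $\ell_p$, $p\in(0,1)$. A thin lattice is never locally convex, since the average of $2m$ unit vectors has quasi-norm at least $1/(2\omega_E(m))$.

\subsection{Density of the intersection}

\begin{theorem}\label{A}
Let $E$ be a thin lattice. There are a separable Banach space $X_1$ and a densely embedded space $X_0\emb X_1$, isometric to $E$, such that $X_0\cap X_1$ is not dense in $[X_0,X_1]_\tz$ for any $\tz\in(0,1)$. In particular,
\[
[X_0,X_1]^i_\tz\ne[X_0,X_1]_\tz\qquad\text{for all }\tz\in(0,1).
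\]
\end{theorem}

For a range of $\tz$, this already happens for closed subspaces of periodic Besov spaces, with a Hilbert space as $X_1$. Let
\[
k_\zeta(w):=\frac1{1-\zeta w},\qquad\zeta\in\overline\D,\ w\in\D.
\]
In the next statement a power series $\sum c_jw^j$ is identified with the distribution $\sum c_je^{ijt}$.

\begin{proposition}\label{besov}
Let $0<p<1$, $0<s<1/p-1$ and $\beta:=1/p-1/2-s$. Let $X_0$ and $X_1$ be the closed linear spans of $\{k_\zeta:\zeta\in\T\}$ in $B^s_{p,p}(\T)$ and in $B^{-\beta}_{2,2}(\T)$, respectively. Then $X_0$ embeds densely into $X_1$, but it is not dense in $[X_0,X_1]_\tz$ for $0<\tz<s/(s+\beta)$.
\end{proposition}

\subsection{Reiteration and Wolff's theorem}

\begin{theorem}\label{B}
Let $E$ be a thin lattice. There is a dense embedding of $X_0:=E$ into a separable Banach space $X_1$ with the following properties.

{\rm(i)} For all $\alpha,\eta\in(0,1)$,
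\[
\big[[X_0,X_1]^i_\alpha,X_1\big]^i_\eta\not\subset[X_0,X_1]_{(1-\eta)\alpha+\eta}.
\]
Hence the reiteration theorem fails for the inner and for the outer method.

{\rm(ii)} None of the spaces $[X_0,X_1]_\tz$ and $[X_0,X_1]^i_\tz$, $\tz\in(0,1)$, is analytically convex.
\end{theorem}

Every couple in (i) has the Banach space $X_1$ as its sum, so all the spaces there are well defined.

\begin{theorem}\label{C}
Let $E$ be a thin lattice and $X_1:=\ell_1(c_0)$. There is a densely embedded proper subspace $X_0\emb X_1$, isometric to $E$ in its own quasi-norm, such that
\[
[X_0,X_1]^i_\tz=[X_0,X_1]_\tz=X_1\ne(X_0,X_1)_{\tz,\infty}\qquad\text{for all }\tz\in(0,1).
\]
\end{theorem}

\begin{remark}\label{rC}
(i) Take $E=\ell_p$, $A_1=A_4:=X_0$ and $A_2=A_3:=X_1$. Then $A_1\cap A_4$ is dense in $A_2$ and $A_3$, $[A_1,A_3]_\tz=A_2$ and $[A_2,A_4]_\eta=A_3$. However, $[A_1,A_4]_\psi=X_0$ for every $\psi$. So Wolff's theorem fails, and it does so for both methods.

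(ii) The proof uses only finite sums $f=\sum h_kx_k$, with scalar functions $h_k$ and $x_k\in X_0$. It shows that every quasi-Banach space $Y\emb X_1$ with $\|f(\tz)\|_Y\ls\|f\|_\A$ for such $f$ equals $X_1$. Restricting $\A$ to these sums is therefore no remedy.
\end{remark}

\begin{corollary}\label{char}
Let $X$ be a quasi-Banach space and $\tz,\eta\in(0,1)$. Consider all couples in which $X_0$ is isomorphic to a closed subspace of $\ell_\infty(X)$ and is densely embedded into a Banach space $X_1$. Each of the following assertions holds for all these couples if and only if $X$ is locally convex:
\begin{enumerate}
\item[\rm(i)] $[X_0,X_1]^i_\tz=[X_0,X_1]_\tz$;
\item[\rm(ii)] $X_0\cap X_1$ is dense in $[X_0,X_1]_\tz$;
\item[\rm(iii)] $[[X_0,X_1]_\tz,X_1]_\eta=[X_0,X_1]_{(1-\eta)\tz+\eta}$;
\item[\rm(iv)] $[X_0,X_1]_\tz\subset(X_0,X_1)_{\tz,\infty}$.
\end{enumerate}
\end{corollary}

\subsection{Lattices, Morrey spaces and related smoothness spaces}

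For quasi-Banach lattices of functions, the Calder\'on product $X_0^{1-\tz}X_1^\tz$ has the quasi-norm $\inf\{\|u\|_{X_0}^{1-\tz}\|v\|_{X_1}^\tz:\ |x|\le|u|^{1-\tz}|v|^\tz\}$. As in \cite{YSY}, the closure of $X_0\cap X_1$ in it is denoted by $(X_0^{1-\tz}X_1^\tz)^\#$.

\begin{theorem}\label{D}
Let $X_0,X_1$ be analytically convex quasi-Banach lattices of functions on a $\sigma$-finite measure space. Then $X_0+X_1$ is analytically convex and
\[
[X_0,X_1]_\tz=[X_0,X_1]^i_\tz=(X_0^{1-\tz}X_1^\tz)^\#,\qquad\tz\in(0,1).
\]
The reiteration theorem and Wolff's theorem, as stated in Subsection \ref{appB}, hold for such lattices with equivalent quasi-norms.
\end{theorem}

The second identity is due to Yuan \cite{Yu}. The new part of the formula is the density of $X_0\cap X_1$ in the outer space.

Morrey spaces are analytically convex lattices. A sufficiently regular wavelet system maps any two of the smoothness spaces below isomorphically onto analytically convex lattices of sequences; see \cite[Subsections 2.4.2 and 5.4]{YSY}. Hence Theorem \ref{D} gives the following.

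\begin{corollary}
The inner and the outer method agree on every couple of Morrey spaces $\mathcal M^u_p(\R^n)$. They also agree on every couple taken from the scales $B^{s,\tau}_{p,q}(\R^n)$, $F^{s,\tau}_{p,q}(\R^n)$ and $\mathcal N^s_{u,p,q}(\R^n)$. No relation between the parameters is needed.
\end{corollary}

\section{A complex method for all $p$-Banach couples}\label{s3}

Remark \ref{rC}(ii) shows that a better method has to measure boundary values differently. We use their absolutely convex hull, which is invisible in a Banach space. This is suggested by Janson's description of the complex method as an orbit \cite{Ja}. We then take the smallest scale obeying a maximum principle, in the spirit of the Perron-type constructions of Slodkowski \cite{Sl}.

Fix $p\in(0,1]$ and put $\kappa:=2^{1/p}$. A function is \emph{elementary on $[a,b]$} if it takes values in a finite-dimensional space, is bounded and continuous on $\{a\le\re z\le b\}$, and is analytic inside. Put
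\[
|f|_{s,V}:=\sup\Big\{\Big\|\sum_{k=1}^Nc_kf(s+it_k)\Big\|_V:\ N\in\N,\ t_k\in\R,\ \sum_{k=1}^N|c_k|\le1\Big\}.
\]

\begin{definition}
Let $(X_0,X_1)$ be a $p$-Banach couple. A family $(V_s)_{s\in[0,1]}$ of $p$-Banach spaces $V_s\emb X_0+X_1$ is \emph{admissible} if $V_0=X_0$ and $V_1=X_1$ isometrically, and if
\begin{equation}\label{adm}
f(s)\in V_s,\qquad\|f(s)\|_{V_s}\le\kappa\max\{|f|_{a,V_a},|f|_{b,V_b}\}
\end{equation}
whenever $0\le a<s<b\le1$ and $f$ is elementary on $[a,b]$ with values in $V_a\cap V_b$. The space $\{X_0,X_1\}_s$ consists of the $x$ which belong to $V_s$ for every admissible family and for which $\sup_V\|x\|_{V_s}$ is finite. This supremum is its $p$-norm.
\end{definition}

\begin{theorem}\label{E}
Let $(X_0,X_1)$ be any $p$-Banach couple and $\tz,\eta\in(0,1)$.

{\rm(i)} $\{\cdot,\cdot\}_\tz$ is an exact interpolation functor of exponent $\tz$ on $p$-Banach couples.

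{\rm(ii)} $X_0\cap X_1$ is dense in $\{X_0,X_1\}_\tz$, and
$(X_0,X_1)_{\tz,p}\emb\{X_0,X_1\}_\tz\emb(X_0,X_1)_{\tz,\infty}$.

{\rm(iii)} For $0\le\alpha<\beta\le1$,
\[
\big\{\{X_0,X_1\}_\alpha,\{X_0,X_1\}_\beta\big\}_\eta=\{X_0,X_1\}_{(1-\eta)\alpha+\eta\beta},
\]
and the two $p$-norms differ by a factor of at most $\kappa$.

{\rm(iv)} If $X_0,X_1$ are Banach spaces, or lattices as in Theorem \ref{D}, then $\{X_0,X_1\}_\tz=[X_0,X_1]_\tz$.
\end{theorem}

\begin{remark}
No analytic convexity is assumed in (i)--(iii). We do not know whether this functor satisfies Wolff's theorem in general, or whether it is independent of $p$.
\end{remark}

\section{Proofs}\label{s4}

In Subsections \ref{lem}--\ref{pC}, $E$ is a thin lattice, $p\in(0,1)$ is its exponent, and $L_p:=L_p(\T)$ with normalized measure. The space $\K$ of Cauchy transforms, the subspace $J\subset L_p$ and the dilations $D_\rho$ are described in Subsection \ref{appH}.

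\subsection{Three lemmas}\label{lem}

If $F$ is analytic with values in $L_p$, then $\|F\|_p^p$ is subharmonic. The usual three lines argument therefore gives
\begin{equation}\label{three}
\|Tf(z)\|_p\le\|T\|_{X_0\to L_p}^{1-\re z}\,\|T\|_{X_1\to L_p}^{\re z}\,\|f\|_\A,\qquad f\in\A,\ z\in S_0,
\end{equation}
for every bounded linear operator $T:X_0+X_1\to L_p$.

\begin{lemma}\label{thin}
For every $\ep>0$ there is $\delta>0$ with the following property. If $\|F_i\|_\K\le3$ and $\|F_i\|_p\le\delta$ for all $i$, then $\|\sum a_iF_i\|_p\le\ep\|a\|_E$ for all finitely supported $a$.
\end{lemma}

\begin{proof}
Let $\|a\|_E\le1$. Estimate the terms with the $m$ largest coefficients in $L_p$, and the sum of the others in $\K$. By \eqref{smirnov},
\[
\Big\|\sum a_iF_i\Big\|_p^p\le m\delta^p+(3C_p\,\omega_E(m))^p.
\]
Choose first $m$ and then $\delta$.
\end{proof}

\begin{lemma}\label{crit}
Let $X_0\emb X_1$, where $X_1$ is a Banach space of holomorphic functions on $\D$. Assume:

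{\rm(a)} $\zeta\mapsto k_\zeta$ is continuous from $\overline\D$ to $X_1$, analytic in $\D$, and continuous from $\T$ to $X_0$;

{\rm(b)} there are operators $T_n:X_1\to L_p$ with $\sum_n\big(\|T_n\|_{X_0\to L_p}^{1-\tz}\|T_n\|_{X_1\to L_p}^\tz\big)^p<\infty$, such that $\sum_nT_n1=1$ and $\sum_nT_nF\in J$ for all $F\in X_0$.

Then the constant function $1$ belongs to $[X_0,X_1]_\tz$, but not to the closure of $X_0$ in this space.
\end{lemma}

\begin{proof}
By (a), $z\mapsto k_{\phi_\tz(z)}$ belongs to $\A$, and its value at $\tz$ is $1$. By \eqref{three}, $T:=\sum T_n$ is bounded from $[X_0,X_1]_\tz$ to $L_p$. It maps the closure of $X_0$ into $J$, whereas $T1=1\notin J$.
\end{proof}

The last lemma is a version for the strip of a weak maximum principle of Kalton \cite{Ka2}.

\begin{lemma}\label{thick}
Let $W$ be a $p$-Banach space, $0<\sigma<1/2$, and let $F:S_0\to W$ be bounded and analytic. Then
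\[
\sup_{S_0}\|F\|\le C_{p,\sigma}\sup\{\|F(z)\|:\ z\in S_0,\ \re z\notin(\sigma,1-\sigma)\}.
\]
\end{lemma}

\begin{proof}
Call the two suprema $M$ and $m$. Let $\psi:=\phi_{\sigma/2}^{-1}$. Choose $0<\rho<\rho'<1$ such that $\re\psi<\sigma$ on $\rho\D$ and $[\sigma,1-\sigma]\subset\psi(\rho'\D)$. For $t\in\R$, apply \eqref{cauchy} to $F(\psi+it)$ on $\D$ and on $\rho\D$. The $n$-th Taylor coefficient then has quasi-norm at most $C(n+1)^\nu\min\{M,\rho^{-n}m\}$. Hence, for $s\in[\sigma,1-\sigma]$,
\[
\|F(s+it)\|^p\le C_Nm^p+C^pM^p\sum_{n>N}(n+1)^{\nu p}\rho'^{\,np}.
\]
For large $N$ the last term is at most $M^p/2$. Thus $M^p\le\max\{m^p,C_Nm^p+M^p/2\}$.
\end{proof}

\subsection{Proof of Proposition \ref{besov}}

Let $T_n$ be the smooth dyadic Littlewood-Paley blocks, so that $\|F\|_{X_0}^p=\sum_n2^{nsp}\|T_nF\|_p^p$. The standard bound $|T_nk_1(e^{it})|\le C_N2^n(1+2^n|t|)^{-N}$, $|t|\le\pi$, gives $\|T_nk_\zeta\|_p\ls2^{n(1-1/p)}$ for $\zeta\in\T$. Since $s<1/p-1$, the map $\zeta\mapsto k_\zeta$ is continuous from $\T$ to $B^s_{p,p}(\T)$.

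The Sobolev embedding $B^s_{p,p}\emb B^{-\beta}_{2,2}$ gives the dense embedding $X_0\emb X_1$. Since $\beta>1/2$, the map $\zeta\mapsto k_\zeta\in B^{-\beta}_{2,2}$ is continuous on $\overline\D$ and analytic in $\D$. By Cauchy's formula its values lie in $X_1$.

Next, $\|T_n\|_{X_0\to L_p}\le2^{-ns}$ and $\|T_n\|_{X_1\to L_p}\ls2^{n\beta}$. The operator $\sum T_n$ is bounded from $X_0$ to $H_p$ and preserves Taylor coefficients. So it maps each $k_\zeta$, $\zeta\in\T$, into $J$, and hence it maps $X_0$ into $J$. Lemma \ref{crit} applies when $\beta\tz<s(1-\tz)$. \qed

\subsection{Proof of Theorem \ref{A}}

\emph{Step 1. A Faber-Schauder system.} Let $1=N_0<N_1<\cdots$ be integers, each dividing the next. They will be fixed in Step 2. Let $G_n$ be the set of $N_n$-th roots of unity, $I_0:=G_0$ and $I_n:=G_n\setminus G_{n-1}$. We label the coordinates of $E$ by the points of $I_0,I_1,\dots$, in this order.

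Let $\Pi_n$ denote piecewise linear interpolation on $\T$, with respect to the argument, at the nodes $G_n$, and let $\Pi_{-1}:=0$. For $\xi\in I_n$, let $\Lambda_\xi$ be the piecewise linear function with nodes $G_n$ which is $1$ at $\xi$ and $0$ at the other nodes. Define a measure $\nu_\xi$, of total variation at most $2$, by
\[
\nu_\xi(\varphi):=\varphi(\xi)-\Pi_{n-1}\varphi(\xi).
\]
For $n\ge1$, it is a convex combination of two measures $\delta_\xi-\delta_{\xi'}$ with $|\xi-\xi'|\le2\pi/N_{n-1}$. Directly from the definitions,
\begin{equation}\label{FS}
\Pi_n\varphi-\Pi_{n-1}\varphi=\sum_{\xi\in I_n}\nu_\xi(\varphi)\Lambda_\xi,\qquad
\nu_\xi(\Lambda_{\xi'})=\begin{cases}1,&\xi=\xi',\\0,&\xi\ne\xi'.\end{cases}
\end{equation}
For $a\in E$, put
\[
\mu_n^a:=2^n\sum_{\xi\in I_n}a_\xi\nu_\xi,\qquad U_na:=\int_\T k_\zeta\,d\mu_n^a(\zeta)\in H_p\cap J.
\]

\emph{Step 2. Choice of the parameters.} Suppose that $N_0,\dots,N_n$ have been chosen. The operator $U_0+\dots+U_n$ has finite rank. So there is $\rho_n\in(1-2^{-n},1)$, larger than its predecessors, such that
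\[
\|(I-D_{\rho_n})(U_0+\dots+U_n)\|_{E\to L_p}\le2^{-n^2}.
\]
Now take $N_{n+1}\ge4^{n+1}(1-\rho_n)^{-2}$ so large that
\[
\|U_{n+2}\|_{E\to L_p}\le2^{-(n+2)^2},
\]
whatever $N_{n+2}$ will be. Lemma \ref{thin} allows this. Indeed, for $\xi\in I_{n+2}$ the Cauchy transform of $\nu_\xi$ has norm at most $2$ in $\K$. Its quasi-norm in $L_p$ tends to $0$ as $N_{n+1}\to\infty$, uniformly in $\xi$, because $\zeta\mapsto k_\zeta\in L_p$ is uniformly continuous.

It follows that $U:=\sum_nU_n$ is bounded from $E$ to $H_p\cap J$. Writing $D_n:=D_{\rho_n}$, we have
\begin{equation}\label{fast}
\|(I-D_n)U\|_{E\to L_p}\ls2^{-n^2}.
\end{equation}

\emph{Step 3. $U$ is injective.} Let $Ua=0$. Since $N_{n-1}\ge4^{n-1}$,
\[
|\mu^a_n(\varphi)|\ls\|\varphi\|_{C^{1/2}}\sum_{\xi\in I_n}|a_\xi|.
\]
Hence $\lambda:=\sum_n\mu_n^a$ is a bounded functional on the H\"older space $C^{1/2}(\T)$. For $j\ge0$, the $j$-th Taylor coefficient of $Ua$ is $\lambda(\zeta^j)$. So $\lambda(\zeta^j)=0$.

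By \eqref{refl}, the complex conjugate of the boundary function of $U_na$ is the boundary function of the $H_p$-function
\[
-\sum_{j\ge1}\overline{\mu_n^a(\zeta^{-j})}\,w^j.
\]
The sum of these functions over $n$ converges to $0$ in $L_p$, and hence in $H_p$. So $\lambda(\zeta^{-j})=0$ for $j\ge1$ as well.

Thus $\lambda$ annihilates all trigonometric polynomials. The Fej\'er means of a Lipschitz function converge in $C^{1/2}$. Therefore, by \eqref{FS}, $0=\lambda(\Lambda_\xi)=2^na_\xi$ for all $\xi\in I_n$.

We define $X_0:=U(E)$, with the quasi-norm transferred from $E$.

\emph{Step 4. The boundary curve.} For $\zeta\in\T$, let
\[
g(\zeta):=\sum_n2^{-n}\sum_{\xi\in I_n}\Lambda_\xi(\zeta)e_\xi.
\]
Each inner sum has at most two non-zero terms. So the series converges uniformly, and $g:\T\to E$ is continuous. Fix $w\in\D$ and let $\varphi(\zeta):=k_\zeta(w)$. By \eqref{FS},
\[
\sum_{n\le M}(U_ng(\zeta))(w)=\Pi_M\varphi(\zeta)\longrightarrow k_\zeta(w).
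\]
Hence $k_\zeta=Ug(\zeta)$ is a continuous function from $\T$ to $X_0$.

\emph{Step 5. The Banach endpoint.} Let $Z$ be the Banach space of holomorphic functions on $\D$ with
\[
\|F\|_Z:=\sum_{n\ge0}4^{-n}\|D_nF\|_\K<\infty.
\]
Since $\|w^j\|_\K\le1$, we have $\|D_n(k_\zeta-k_{\zeta'})\|_\K\le(1-\rho_n)^{-2}|\zeta-\zeta'|$ for $\zeta,\zeta'\in\overline\D$. For $m\ge n+2$ this gives
\[
\|D_nU_ma\|_\K\le2^m\,\frac{2\pi}{(1-\rho_n)^2N_{m-1}}\,\|a\|_{\ell_1}\le8\pi\,2^{-m}\|a\|_{\ell_1}.
\]
For $m\le n+1$ we use $\|D_nU_ma\|_\K\le2^{m+1}\|a\|_{\ell_1}$. Altogether $\|D_nUa\|_\K\ls2^n\|a\|_E$, and so $X_0\emb Z$. Let $X_1$ be the closure of $X_0$ in $Z$.

Each map $\zeta\mapsto D_nk_\zeta$ is continuous from $\overline\D$ into the unit ball of $\K$. Hence $\zeta\mapsto k_\zeta\in Z$ is continuous on $\overline\D$. It is analytic in $\D$, because the monomials are bounded in $Z$. By Step 4 and Cauchy's formula, its values lie in $X_1$. This is condition (a) of Lemma \ref{crit}.

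Finally, let $T_0:=D_0$ and $T_n:=D_n-D_{n-1}$. By \eqref{fast} and \eqref{smirnov},
\[
\|T_n\|_{X_0\to L_p}\ls2^{-(n-1)^2},\qquad\|T_n\|_{X_1\to L_p}\ls4^n.
\]
Moreover, $\sum T_nF=F$ for $F\in H_p$, and $X_0\subset H_p\cap J$. So condition (b) holds for every $\tz\in(0,1)$. Lemma \ref{crit} completes the proof. \qed

\subsection{Proof of Theorem \ref{B}}

In Steps 1--3 we fix $\ep\in(0,1)$. Implicit constants do not depend on $\ep$.

\emph{Step 1. A finite-dimensional couple.} Take $\delta$ from Lemma \ref{thin}. For $\rho$ close to $1$ and then $d$ large, the polynomial $P(\zeta):=\sum_{j<d}(\rho\zeta)^jw^j$ satisfies
\[
P(0)=1,\qquad\|P(\zeta)\|_\K\le2,\qquad\|P(\zeta)-k_\zeta\|_p\le\delta\qquad(\zeta\in\T).
\]
Its values span $V:=\operatorname{span}\{1,w,\dots,w^{d-1}\}$. There is a finite set $G\subset\T$ such that every $P(\zeta)$, $\zeta\in\T$, has a representation
\begin{equation}\label{repr}
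P(\zeta)=\sum_{\xi\in G}c_\xi(\zeta)P(\xi),\qquad\sum_{\xi\in G}|c_\xi(\zeta)|^p\le2.
\end{equation}
To see this, take $d$ points at which the values of $P$ form a basis of $V$, and add a fine net. Then expand $P(\zeta)-P(\xi)$ in this basis, where $\xi$ is the point of the net nearest to $\zeta$.

Consider a block of $3|G|$ coordinates of $E$, with unit vectors $u_\xi,v_\xi,t_\xi$, $\xi\in G$. Define linear maps $A,B$ from this block to $\K$ by
\[
Au_\xi=k_\xi,\quad Bu_\xi=0,\qquad Av_\xi=0,\quad Bv_\xi=\frac{k_\xi}\ep,\qquad At_\xi=Bt_\xi=\frac{P(\xi)-k_\xi}\ep.
\]
With a number $\tau\in(0,\ep)$ to be chosen, put
\[
\|a\|_{(0)}:=\|a\|_E,\qquad\|a\|_{(1)}:=\ep\|Aa\|_\K+\|Ba\|_\K+\tau\|a\|_{\ell_1}.
\]
In finite dimensions $\A_0=\A$. Let $\|\cdot\|_{(s)}$, $0<s<1$, denote the resulting complex interpolation $p$-norm. It satisfies $\|a\|_{(s)}\le\|a\|_{(0)}^{1-s}\|a\|_{(1)}^s$.

\emph{Step 2. A disc with small boundary values.} We have $\|u_\xi\|_{(1)}\le2\ep$ and $\|v_\xi\|_{(1)},\|t_\xi\|_{(1)}\le7/\ep$. So the vectors $b_\xi:=u_\xi+\ep v_\xi+\ep t_\xi$ satisfy
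\[
Ab_\xi=Bb_\xi=P(\xi),\qquad\|b_\xi\|_{(s)}\ls\ep^{\min\{s,1-s\}}.
\]
In particular, there is a linear map $R$ from $V$ into the block with $AR=BR=\mathrm{id}_V$. By \eqref{repr}, the vectors $RP(\zeta)-\sum c_\xi(\zeta)b_\xi$, $\zeta\in\T$, lie in $\ker A\cap\ker B$. Their $E$-quasi-norms are bounded by a number $M$ independent of $\tau$. Their $(s)$-quasi-norms are therefore at most $M\tau^s$. Choose $\tau$ with $M\tau^\ep\le\ep$. Then
\begin{equation}\label{upper}
\|RP(\zeta)\|_{(s)}\ls\ep^{\min\{s,1-s\}},\qquad\zeta\in\T,\quad\ep\le s\le1.
\end{equation}

\emph{Step 3. The centre of the disc is not small.} Let $q:L_p\to L_p/J$ be the quotient map. Since $k_\xi\in J$, we have $qA=qB$. By \eqref{smirnov} and Lemma \ref{thin},
\[
\|Aa\|_p\ls\min\{\|a\|_{(0)},\ep^{-1}\|a\|_{(1)}\},\qquad
\|Ba\|_p\ls\min\{\ep^{-1}\|a\|_{(0)},\|a\|_{(1)}\}.
\]
Let $\|f\|_\A\le1$. Then \eqref{three} gives $\|Af(z)\|_p\ls\ep^{-\re z}$ and $\|Bf(z)\|_p\ls\ep^{-(1-\re z)}$. So the bounded analytic function $qAf=qBf$ has quasi-norm $\ls\ep^{-\sigma}$ both for $\re z\le\sigma$ and for $\re z\ge1-\sigma$. By Lemma \ref{thick}, $\|qAf(\tz)\|\le C_\sigma\ep^{-\sigma}$. Since $\|qARP(0)\|=\|q1\|=1$, we obtain
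\begin{equation}\label{lower}
\|RP(0)\|_{(\tz)}\ge C_\sigma^{-1}\ep^\sigma\qquad\text{for all }\tz\in(0,1),\ \sigma\in(0,1/2).
\end{equation}

\emph{Step 4. Summing the blocks.} Carry out the construction for $\ep=\ep_n:=2^{-n}$ on consecutive blocks of coordinates of $E$. Let $Q_n$ be the polynomial $RP$ of the $n$-th block. Choose $\gamma_n>0$ with $\gamma_n\|a\|_{(1)}\le\|a\|_{\ell_1}$ on that block, and let $X_1$ be the $\ell_1$-sum of the blocks with the norms $\gamma_n\|\cdot\|_{(1)}$. Then $X_0=E$ embeds densely into $X_1$.

The projection onto a block is a contraction on both spaces. So on the $n$-th block the quasi-norms of $[X_0,X_1]_s$ and $[X_0,X_1]^i_s$ both equal $\gamma_n^s\|\cdot\|_{(s)}$. Assertion (ii) now follows from \eqref{upper} and \eqref{lower}, with $\sigma<\min\{\tz,1-\tz\}$.

For (i), let $\tz:=(1-\eta)\alpha+\eta$. Using the functions $\mu^{z-\eta}Q_n(\phi_\eta(z))$, $\mu>0$, and \eqref{upper}, we get for large $n$
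\[
\|Q_n(0)\|_{[[X_0,X_1]^i_\alpha,X_1]^i_\eta}\ls\gamma_n^\tz\,\ep_n^{(1-\eta)\min\{\alpha,1-\alpha\}}.
\]
On the other hand, $\|Q_n(0)\|_{[X_0,X_1]_\tz}\ge C_\sigma^{-1}\gamma_n^\tz\ep_n^\sigma$ with arbitrarily small $\sigma$. So there is no continuous inclusion. By the closed graph theorem, there is no inclusion at all. \qed

\subsection{Proof of Theorem \ref{C}}\label{pC}

We write the elements of $X_1=\ell_1(c_0)$ as arrays $(y_{n,j})_{n\ge1,j\ge0}$, with norm $\sum_n\sup_j|y_{n,j}|$ and unit vectors $e_{n,j}$. We call $n$ the row and $j$ the column.

\emph{Step 1. The embedding.} For every $n$ there is $m_n\in\N$ such that
\begin{equation}\label{dir}
\Big|\sum_ia_i\Big|\le\max_{1\le j\le m_n}\Big|\sum_ia_i\zeta_i^j\Big|+4^{-n}\|a\|_E
\end{equation}
for all $a\in E$ and all points $\zeta_i\in\T$. Indeed, choose $k$ with $\omega_E(k)\le4^{-n-1}$. By Dirichlet's theorem on simultaneous approximation, for any $k$ points of $\T$ there is $j\in\{1,\dots,m_n\}$ with $|\zeta^j-1|\le4^{-n}/2$ at all of them. Here $m_n$ depends only on $k$ and $n$. Apply this to the points carrying the $k$ largest coefficients.

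Let $(x_n)$ be a dense sequence in the unit ball of $X_1$ such that $x_n$ is supported in the rows with index less than $n$. Put
\[
P_n(\zeta):=x_n+2\sum_{j=1}^{m_n}\zeta^je_{n,j}.
\]
Then $\|P_n\|\le3$ on $\overline\D$. Let $(n_i,\zeta_i)_{i\in\N}$ be a list in which every pair of a natural number and a root of unity occurs infinitely often. Split $\N$ into infinite sets $M_i$, $i\in\N$. Define a bounded operator $U:E\to X_1$ by
\[
Ue_i:=P_{n_i}(\zeta_i)+2^{-i}\sum_{n\in M_i}2^{-n}e_{n,0}.
\]

\emph{Step 2. $U$ is injective.} Suppose that $Ua=0$ and $\|a\|_E\le1$. Let
\[
c_n:=\sum_{i:\,n_i=n}a_i,\qquad h_n:=\sum_{j=1}^{m_n}\Big(\sum_{i:\,n_i=n}a_i\zeta_i^j\Big)e_{n,j},\qquad\sigma_N:=\sum_{n>N}|c_n|.
\]
Then
\begin{equation}\label{zero}
\sum_nc_nx_n+2\sum_nh_n+\sum_i2^{-i}a_i\sum_{n\in M_i}2^{-n}e_{n,0}=0.
\end{equation}
Restricting \eqref{zero} to the rows $n>N$ and the columns $j\ge1$ gives $2\sum_{n>N}\|h_n\|\le\sigma_N$. By \eqref{dir}, $|c_n|\le\|h_n\|+4^{-n}$. Hence $\sigma_N\le\sigma_N/2+4^{-N}/3$, and so $\sigma_N\le4^{-N}$.

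For $N\in M_i$, the entry $(N,0)$ of \eqref{zero} now yields $2^{-i-N}|a_i|\le\sigma_N\le4^{-N}$. Since $M_i$ is infinite, $a_i=0$.

Let $X_0:=U(E)$, with the quasi-norm of $E$. As $E$ is not locally convex, the open mapping theorem shows that $X_0\ne X_1$.

\emph{Step 3. Lifting the discs $P_n$.} Fix $\tz$ and $n$, and let $V$ be the span of $P_n(\T)$. For a finite set $G$ of roots of unity, define $Q:\C^G\to V$ by $Qe_\xi:=P_n(\xi)$. Fix a set $G_0$ for which $Q$ is onto, and a right inverse $R:V\to\C^{G_0}$.

Let $G\supset G_0$ be the set of all $N$-th roots of unity. Let $\Lambda:\T\to\C^G$ have as components the piecewise linear hat functions with nodes $G$. Then $\|\Lambda\|_{\ell_p}^p\le2$, and $Q\Lambda\to P_n$ uniformly on $\T$ as $N\to\infty$. Fix $N$ with $\|R(P_n-Q\Lambda)\|_{\ell_p}\le1$ on $\T$.

The closure $\Gamma$ of $\phi_\tz(i\R)$ is a proper subarc of $\T$. By Mergelyan's theorem, $\Lambda$ is a uniform limit on $\Gamma$ of polynomials $H$. For $H$ close enough to $\Lambda$, the polynomial $h:=H+R(P_n-QH)$ satisfies
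\[
\sum_{\xi\in G}h_\xi(\zeta)P_n(\xi)=P_n(\zeta)\quad(\zeta\in\C),\qquad
\sum_{\xi\in G}|h_\xi(\zeta)|^p\le4\quad(\zeta\in\Gamma).
\]
For each $\xi\in G$ choose an index $i(\xi)$ with $(n_{i(\xi)},\zeta_{i(\xi)})=(n,\xi)$, and put
\[
f(z):=\sum_{\xi\in G}h_\xi(\phi_\tz(z))\,Ue_{i(\xi)}.
\]
Then $f\in\A_0$ and $\|f(it)\|_{X_0}\le4^{1/p}$. Given $\ep\in(0,1)$, we can take the indices so large that $\|f-P_n\circ\phi_\tz\|_{X_1}\le\ep$ on $S$. Thus
\[
\|f\|_\A\le4^{1/p},\qquad\|f(\tz)-x_n\|_{X_1}\le\ep.
\]

\emph{Step 4. Conclusion.} By Step 3, every point of the unit ball of $X_1$ is an $X_1$-limit of elements of $X_0$ whose inner quasi-norm is at most $4^{1/p}$. In particular, $X_0$ is dense in $X_1$. By successive approximation, every such point is a sum $\sum_{k\ge0}2^{-k}y_k$ with $\|y_k\|_{[X_0,X_1]^i_\tz}\le4^{1/p}$. This series converges in the inner space. So the inner space, and with it the outer space, equals $X_1$.

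Suppose that $(X_0,X_1)_{\tz,\infty}=X_1$. Then $K(t,x)\le Ct^\tz\|x\|_{X_1}$. Taking one large $t$, we can write every $x$ as $x_0+x_1$ with $\|x_0\|_{X_0}\ls\|x\|_{X_1}$ and $\|x_1\|_{X_1}\le\|x\|_{X_1}/2$. Iteration gives $X_0=X_1$, a contradiction. \qed

\subsection{Proof of Corollary \ref{char}}

If $X$ is locally convex, all the couples are Banach couples up to renorming, and the assertions are classical.

Otherwise give $X$ a $p$-norm. Following Turpin's notion of the galb \cite{Tu}, put
\[
\|a\|_E:=\sup\Big\{\Big\|\sum_ia_ix_i\Big\|_X:\ \|x_i\|_X\le1\Big\}
\]
for finitely supported $a$. This is a lattice $p$-norm with $\|e_i\|_E=1$ and $\|a\|_{\ell_1}\le\|a\|_E$. Its completion $E$ is a separable lattice of sequences. Countably many sequences $(x_i)$ suffice in the supremum, so $E$ embeds isometrically into $\ell_\infty(X)$. By Theorems \ref{A}, \ref{B} and \ref{C}, it remains to show that $\omega_E(m)\to0$.

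Suppose that $\omega_E(m)>c>0$ for all $m$. Deleting the $m$ largest entries of a suitable vector, we find a finitely supported $a\ge0$ with $\|a\|_E\le1$, $\sum a_i>c$ and $\max a_i\le1/m$. Let $y=\sum_{l=1}^L\lambda_ly_l$ be a convex combination of points of the unit ball of $X$. Split the support of $a$ into sets $A_1,\dots,A_L$ with
\[
\Big|\sum_{i\in A_l}a_i-\lambda_l\sum_ia_i\Big|\le\frac2m.
\]
Taking $x_i:=y_l$ for $i\in A_l$, we get $c^p\|y\|^p\le1+L(2/m)^p$. Letting $m\to\infty$ gives $\|y\|\le1/c$. So $X$ is locally convex, a contradiction. \qed

\subsection{Proof of Theorem \ref{D}}\label{pD}

\emph{Step 1. Preliminaries.} This step follows the proof of \cite[Theorem 3.4]{KM}. By Subsection \ref{appK}, after renorming there is $r\in(0,1]$ such that $B_j:=\{g:|g|^{1/r}\in X_j\}$ is a Banach lattice with the norm $\||g|^{1/r}\|_{X_j}^r$. The same operation turns $X_0+X_1$ into $B_0+B_1$, so $X_0+X_1$ is analytically convex. It turns $Y:=X_0^{1-\tz}X_1^\tz$ into the Banach lattice $B_0^{1-\tz}B_1^\tz$.

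Let $F:S\to X_0+X_1$ be bounded, continuous, and analytic in $S_0$. Then $|F|^r$ is continuous into $B_0+B_1$. It satisfies the sub-mean-value inequality on small circles in the order of this lattice, because the Taylor polynomials of $F$ do so pointwise. Testing with positive functionals, we obtain
\begin{equation}\label{poisson}
|F(z)|^r\le\sum_{j=0}^1\int_\R|F(j+it)|^rP_j(z,t)\,dt.
\end{equation}
Here $P_0,P_1$ are the Poisson kernels of the strip, and the integrals are Bochner integrals.

For $f\in\A$ define $u\in X_0$ and $v\in X_1$ by
\[
u^r:=\int_\R|f(it)|^rP_0(\tz,t)\,dt,\qquad v^r:=\int_\R|f(1+it)|^rP_1(\tz,t)\,dt.
\]
For a constant $\lambda>0$, \eqref{poisson} applied to $\lambda^{z-\tz}f(z)$ gives
\begin{equation}\label{ml}
|f(\tz)|^r\le m_\lambda:=\lambda^{-r\tz}u^r+\lambda^{r(1-\tz)}v^r.
\end{equation}
By continuity in $\lambda$, this holds for all $\lambda$ outside one null set. So $f(\tz)=0$ where $uv=0$. Elsewhere we insert $\lambda=u/v$ and get $|f(\tz)|\le2^{1/r}u^{1-\tz}v^\tz$. Hence
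\begin{equation}\label{inY}
\|f(\tz)\|_Y^r\le2\max_j\int_\R\|f(j+it)\|_{X_j}^rP_j(\tz,t)\,dt.
\end{equation}
In particular, $[X_0,X_1]_\tz\emb Y$.

\emph{Step 2. Density in the outer space.} Apply \eqref{inY} to differences of vertical translates of $f$. By dominated convergence, $h\mapsto f(\tz+ih)$ is continuous from $\R$ to $Y$.

Next apply \eqref{poisson} to
\[
F(z):=\frac{\lambda^{z-\tz}f(z)-f(\tz)}{z-\tz}
\]
at $z=\tz+ih$, $0<h\le1$. Since $P_j(\tz+ih,t)\ls P_j(\tz,t)$, we get from \eqref{ml} that
\[
|\lambda^{ih}f(\tz+ih)-f(\tz)|^r\ls h^rm_\lambda,
\]
with a constant independent of $\lambda$ and $h$. From now on, $\lambda:=u/v$ on the set $\{uv>0\}$. Inserting this value as before, we find that almost everywhere on this set
\[
|\lambda^{ih}-1|^r|f(\tz)|^r\ls h^r(u^{1-\tz}v^\tz)^r+|f(\tz+ih)-f(\tz)|^r.
\]

We average over $h\in(0,\delta]$, $\delta\le1$. The Riemann sums converge pointwise on the left and in $B_0^{1-\tz}B_1^\tz$ on the right, so the inequality is preserved. On $\Omega_\delta:=\{uv>0,\ |\log\lambda|\ge2\pi/\delta\}$, the average of $|\lambda^{ih}-1|^r$ is at least a positive constant depending only on $r$. Therefore
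\[
\|f(\tz)\chi_{\Omega_\delta}\|_Y^r\ls\delta^r\|f\|_\A^r+\sup_{0<h\le\delta}\|f(\tz+ih)-f(\tz)\|_Y^r\longrightarrow0\qquad(\delta\to0).
\]
Off $\Omega_\delta$ we have $|f(\tz)|\le C_\delta\min\{u,v\}\in X_0\cap X_1$. So $f(\tz)\in Y^\#$.

\emph{Step 3. The converse.} Let $x\in X_0\cap X_1$ and $|x|\le u^{1-\tz}v^\tz$, where now $u,v\ge0$ are in the unit balls of $X_0$ and $X_1$. On $\{x\ne0\}$, let $\lambda$ be $u/v$, rounded down to a power of $2$ and truncated to $[2^{-N},2^N]$. The function $f(z):=\lambda^{\tz-z}x$ is elementary with values in $X_0\cap X_1$. It satisfies $f(\tz)=x$ and
\begin{equation}\label{dom}
|f(it)|\le u+2^{-N\tz}|x|,\qquad|f(1+it)|\le2v+2^{-N(1-\tz)}|x|.
\end{equation}
Taking $N$ large shows that $\|x\|_{[X_0,X_1]^i_\tz}\ls\|x\|_Y$. By completeness, $Y^\#\emb[X_0,X_1]^i_\tz$. This proves the formula.

\emph{Step 4. Reiteration and Wolff's theorem.} Let $I$ be an order ideal in a quasi-Banach lattice of functions. Then $x\in\overline I$ if and only if $\inf\{\|x-x\chi_A\|:x\chi_A\in I\}=0$. Indeed, for $y\in I$ and $A:=\{|x|\le2|y|\}$, we have $x\chi_A\in I$, and $|x|\le2|x-y|$ off $A$.

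This criterion is unchanged under taking powers. The formula just proved, applied also to $(B_0,B_1)$, thus gives
\[
[X_0,X_1]_\tz=\{x:\ |x|^r\in[B_0,B_1]_\tz\}.
\]
In particular, $[X_0,X_1]_\tz$ is again an analytically convex lattice. Choose one $r$ for all the lattices involved. Then $x\mapsto|x|^r$ translates the hypotheses and conclusions of both theorems into those of the Banach case. \qed

\subsection{Proof of Theorem \ref{E}}

Write $C_s:=\{X_0,X_1\}_s$. Applying \eqref{adm} to $\mu^{z-s}\sum c_kf(z+it_k)$ and optimizing in $\mu>0$, we see that every admissible family satisfies
\begin{equation}\label{adm2}
|f|_{s,V_s}\le\kappa\,|f|_{a,V_a}^{1-\vartheta}\,|f|_{b,V_b}^\vartheta,\qquad s=(1-\vartheta)a+\vartheta b.
\end{equation}
Constant functions show that $V_a\cap V_b\subset V_s$.

\emph{Step 1. Admissible families exist.} We use the $K$-functional
\[
K(t,x):=\inf_{x=x_0+x_1}\big(\|x_0\|_{X_0}^p+t^p\|x_1\|_{X_1}^p\big)^{1/p}.
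\]
For $0<s<1$, let $V_s:=(X_0,X_1)_{s,\infty}$, with the $p$-norm $\sup_tt^{-s}K(t,x)$. For elementary $f$, the Poisson formula for $t^{-z}f(z)$ gives
\[
t^{-s}f(s)=t^{-a}y_a+t^{-b}y_b.
\]
Here $y_a$ and $y_b$ lie in the closed absolutely convex hulls of $f(a+i\R)$ and $f(b+i\R)$, taken in a finite-dimensional space. Since $t^{-c}K(t,y)\le\|y\|_{V_c}$ for all $c\in[0,1]$, \eqref{adm} follows.

So $C_s$ is well defined, and $C_\tz\emb(X_0,X_1)_{\tz,\infty}$. A Cauchy sequence in $C_s$ converges in every $V_s$, to one and the same element of $X_0+X_1$. Hence $C_s$ is complete. Taking suprema in \eqref{adm} shows that the family $(C_s)$ is itself admissible.

\emph{Step 2. Proof of} (i). Let $\|T\|_{X_j\to Y_j}\le M_j$ with $M_j>0$. Give $V_s:=\{x\in C_s:Tx\in\{Y_0,Y_1\}_s\}$ the $p$-norm
\[
\max\big\{\|x\|_{C_s},\ M_0^{s-1}M_1^{-s}\|Tx\|_{\{Y_0,Y_1\}_s}\big\}.
\]
By \eqref{adm2} this family is admissible. Hence $\|Tx\|_{\{Y_0,Y_1\}_\tz}\le M_0^{1-\tz}M_1^\tz\|x\|_{C_\tz}$.

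\emph{Step 3. Proof of} (ii). For $0<s<1$, let $V_s$ be the closure of $X_0\cap X_1$ in $C_s$. By \eqref{adm2}, $\|x\|_{C_s}\le\kappa\|x\|_{X_0}^{1-s}\|x\|_{X_1}^s$ on $X_0\cap X_1$. The $J$-description of the real method \cite[Section 3.11]{BL} then gives $(X_0,X_1)_{s,p}\emb V_s$.

If $x\in C_a\cap C_b$, then $K(t,x)\ls\min\{t^a,t^b\}$. So $x\in(X_0,X_1)_{s,p}\subset V_s$ for $a<s<b$. Thus $(V_s)$, with $V_0:=X_0$ and $V_1:=X_1$, is admissible. This forces $V_s=C_s$.

\emph{Step 4. Proof of} (iii). For $s\in[\alpha,\beta]$, let $Z_s:=\{C_\alpha,C_\beta\}_{(s-\alpha)/(\beta-\alpha)}$. After reparametrization, the spaces $C_s\cap Z_s$ with the maximum of the two $p$-norms form an admissible family for $(C_\alpha,C_\beta)$. Hence $Z_s\subset C_s$ and $\|x\|_{C_s}\le\|x\|_{Z_s}$.

For the converse, let $V_s:=C_s$ for $s\notin[\alpha,\beta]$. For $s\in[\alpha,\beta]$, let $V_s:=Z_s$ with
\[
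\|x\|_{V_s}:=\max\{\|x\|_{C_s},\kappa^{-1}\|x\|_{Z_s}\}.
\]
At $s=\alpha$ and $s=\beta$ this is the $p$-norm of $C_s$. We claim that $(V_s)$ is admissible for $(X_0,X_1)$.

Let $f$ be as in \eqref{adm}, with $|f|_{a,V_a},|f|_{b,V_b}\le1$. By \eqref{adm2} for the family $(C_s)$, we have $|f|_{c,C_c}\le\kappa$ for all $c\in(a,b)$. This settles the case $s\notin(\alpha,\beta)$. For $s\in(\alpha,\beta)$, put $a':=\max\{a,\alpha\}$ and $b':=\min\{b,\beta\}$. Then $f$ takes values in $Z_{a'}$, and $|f|_{a',Z_{a'}}\le\kappa$. If $a\ge\alpha$, this follows from the definition of $V_a$. If $a<\alpha$, it is the estimate just obtained, with $c=\alpha$. The same holds at $b'$. Admissibility of $(Z_s)$ gives $\|f(s)\|_{Z_s}\le\kappa^2$. Hence $\|f(s)\|_{V_s}\le\kappa$, which proves the claim.

Consequently $C_s\subset Z_s$ and $\|x\|_{Z_s}\le\kappa\|x\|_{C_s}$.

\emph{Step 5. Proof of} (iv) \emph{for Banach couples.} By the isometric reiteration theorem, Calder\'on's spaces form an admissible family. So $C_\tz\emb[X_0,X_1]_\tz$. Conversely, for elementary $f$ on $[0,1]$ with values in $X_0\cap X_1$, convexity of the norms and \eqref{adm} give $\|f(\tz)\|_{C_\tz}\le\kappa\|f\|_\A$. Calder\'on's approximation lemma and the completeness of $C_\tz$ yield $[X_0,X_1]_\tz\emb C_\tz$.

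\emph{Step 6. Proof of} (iv) \emph{for lattices.} By (i) we may pass to equivalent $p$-norms. Replace $\|x\|_{X_j}$ by
\[
\inf\Big\{\prod_k\|x_k\|_{X_j}^{\lambda_k}:\ |x|\le\prod_k|x_k|^{\lambda_k},\ \lambda_k>0,\ \sum_k\lambda_k=1\Big\},
\]
where the products are finite. After rescaling, the $x_k$ may be assumed to have equal quasi-norms. The arithmetic-geometric mean inequality and $r$-convexity then show that the new functional is equivalent to the old one. It is a $p$-norm, because H\"older's inequality gives
\[
\prod_k|x_k|^{\lambda_k}+\prod_l|y_l|^{\mu_l}\le\prod_{k,l}(|x_k|+|y_l|)^{\lambda_k\mu_l}.
\]
With these $p$-norms, the spaces $Y_s:=X_0^{1-s}X_1^s$ are $p$-Banach and satisfy
\begin{equation}\label{geo}
\Big\|\prod_k|y_k|^{\lambda_k}\Big\|_{Y_s}\le\prod_k\|y_k\|_{Y_{s_k}}^{\lambda_k},\qquad s=\sum_k\lambda_ks_k.
\end{equation}

Let $f=\sum h_lx_l$ be elementary on $[a,b]$, with bounded scalar $h_l$ and $x_l\in Y_a\cap Y_b$. Put $e:=\sum|x_l|$. Split each boundary line into finitely many Borel sets on which every $h_l$ oscillates by at most $\ep$. Pick a point $z_k$ in each set, and let $\lambda_k$ be the harmonic measure of that set at $s$. Then $\sum\lambda_k\re z_k=s$. The subharmonicity of $\log|f|$, at each point of the measure space, gives
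\[
|f(s)|\le\prod_k(|f(z_k)|+\ep e)^{\lambda_k}.
\]
Apply \eqref{geo} and let $\ep\to0$. This shows that $(Y_s)$ is admissible. Together with (ii), it gives $C_\tz\emb Y_\tz^\#$.

Conversely, the bounds \eqref{dom} pass to absolutely convex combinations. So \eqref{adm} gives $\|x\|_{C_\tz}\ls\|x\|_{Y_\tz}$ on $X_0\cap X_1$, and hence $Y_\tz^\#\emb C_\tz$. Theorem \ref{D} finishes the proof. \qed

\section{Appendix -- Quoted results}

\subsection{Hardy spaces and Cauchy transforms}\label{appH}

Let $0<p<1$. For the following classical facts, see \cite{Du}. Taking boundary values identifies $H_p$ with a closed subspace of $L_p$, on which the Taylor coefficients are continuous. The dilations $D_\rho F(w):=F(\rho w)$ are contractions on $H_p$ and tend strongly to the identity as $\rho\to1$. Since $k_1\in H_p$, the map $\zeta\mapsto k_\zeta$ is continuous from $\overline\D$ to $H_p$.

The space $J:=\{\overline F:F\in H_p,\ F(0)=0\}$ is closed in $L_p$. By subharmonicity, the distance from $1$ to $J$ is $1$. For $\zeta\in\T$,
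\begin{equation}\label{refl}
k_\zeta(w)=-\overline{\zeta w\,k_\zeta(w)}\quad\text{for a.e. }w\in\T,\qquad\text{and so}\quad k_\zeta\in J.
\end{equation}

The Banach space $\K$ consists of the functions $F=\int_\T k_\zeta\,d\mu(\zeta)$ on $\D$, where $\mu$ is a complex measure. The norm is the infimum of the total variations of such $\mu$. We have $\|w^j\|_\K\le1$ for $j\ge0$ and $\|k_\zeta\|_\K\le1$ for $\zeta\in\overline\D$. Convolution with the Poisson kernel shows that $D_\rho$ is a contraction on $\K$. By the theorem of Kolmogorov and Smirnov, $\K\subset H_p$ and
\begin{equation}\label{smirnov}
\|F\|_p\le C_p\|F\|_\K.
\end{equation}

\subsection{Analytic functions in quasi-Banach spaces}\label{appK}

There are constants $C$ and $\nu$, depending only on $p$, with the following property. If $F$ is a bounded analytic function from $\D$ to a $p$-Banach space, then its Taylor series $\sum c_nz^n$ converges to $F$ on $\D$, and
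\begin{equation}\label{cauchy}
\|c_n\|\le C(n+1)^\nu\sup_\D\|F\|.
\end{equation}
See Kalton \cite{Ka1} and \cite[Section 3]{KM}.

A quasi-Banach lattice is analytically convex if and only if it is $r$-convex for some $r>0$, that is, $\|(\sum|x_k|^r)^{1/r}\|\ls(\sum\|x_k\|^r)^{1/r}$ for finite families. It is then $r$-convex for all smaller $r$, and the constant can be made $1$ by renorming. See \cite{Ka2} and \cite[Theorem 7.8]{KMM}.

\subsection{Banach couples}\label{appB}

For Banach couples, $[X_0,X_1]_\tz$ is unchanged if one requires $f(j+it)\to0$ in $X_j$ as $|t|\to\infty$. By Calder\'on's approximation lemma, every such $f$ is a limit in $\A$ of elementary functions with values in $X_0\cap X_1$. Also, $[X_0,X_1]_\tz\emb(X_0,X_1)_{\tz,\infty}$. See \cite[Chapter 4]{BL}.

\emph{The reiteration theorem} \cite{Ca,Cw}. Put $X_s:=[X_0,X_1]_s$ for $0<s<1$. If $0\le\alpha<\beta\le1$ and $\eta\in(0,1)$, then $[X_\alpha,X_\beta]_\eta=X_{(1-\eta)\alpha+\eta\beta}$ with equal norms.

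\emph{Wolff's theorem} \cite{Wo}. Let $A_1,\dots,A_4$ be compatible Banach spaces such that $A_1\cap A_4$ is a dense subspace of $A_2$ and of $A_3$. If $A_2=[A_1,A_3]_\tz$ and $A_3=[A_2,A_4]_\eta$, then
\[
A_2=[A_1,A_4]_{\tz\psi},\qquad A_3=[A_1,A_4]_\psi,\qquad\psi:=\frac{\eta}{1-\tz+\tz\eta}.
\]

\begin{thebibliography}{99}\small
\bibitem{Al} Aleksandrov A B. Essays on non locally convex Hardy classes. In: Lecture Notes in Math, vol. 864. Springer, 1981, 1--89
\bibitem{AA} Amenta A, Auscher P. Elliptic Boundary Value Problems with Fractional Regularity Data. CRM Monograph Series, vol. 37. Amer Math Soc, 2018
\bibitem{BL} Bergh J, L\"ofstr\"om J. Interpolation Spaces. An Introduction. Springer, 1976
\bibitem{Ca} Calder\'on A P. Intermediate spaces and interpolation, the complex method. Studia Math, 1964, 24: 113--190
\bibitem{Cw} Cwikel M. Complex interpolation spaces, a discrete definition and reiteration. Indiana Univ Math J, 1978, 27: 1005--1009
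\bibitem{CMS} Cwikel M, Milman M, Sagher Y. Complex interpolation of some quasi-Banach spaces. J Funct Anal, 1986, 65: 339--347
\bibitem{Du} Duren P L. Theory of $H^p$ Spaces. Academic Press, 1970
\bibitem{EK} Egert M, Kosmala B W. On complex interpolation for pairs of quasi-Banach function spaces with a non-separable component. Studia Math, online first; arXiv:2412.12769
\bibitem{Ja} Janson S. Minimal and maximal methods of interpolation. J Funct Anal, 1981, 44: 50--73
\bibitem{Ka1} Kalton N J. Analytic functions in non-locally convex spaces and applications. Studia Math, 1986, 83: 275--303
\bibitem{Ka2} Kalton N J. Plurisubharmonic functions on quasi-Banach spaces. Studia Math, 1986, 84: 297--324
\bibitem{KMM} Kalton N, Mayboroda S, Mitrea M. Interpolation of Hardy-Sobolev-Besov-Triebel-Lizorkin spaces and applications to problems in partial differential equations. Contemp Math, 2007, 445: 121--177
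\bibitem{KM} Kalton N, Mitrea M. Stability results on interpolation scales of quasi-Banach spaces and applications. Trans Amer Math Soc, 1998, 350: 3903--3922
\bibitem{Sl} Slodkowski Z. Complex interpolation of normed and quasinormed spaces in several dimensions. I. Trans Amer Math Soc, 1988, 308: 685--711
\bibitem{Tu} Turpin P. Convexit\'es dans les espaces vectoriels topologiques g\'en\'eraux. Dissertationes Math, 1976, 131
\bibitem{Wo} Wolff T H. A note on interpolation spaces. In: Lecture Notes in Math, vol. 908. Springer, 1982, 199--204
\bibitem{Yu} Yuan W. A note on complex interpolation and Calder\'on product of quasi-Banach spaces. arXiv:1405.5735
\bibitem{YSY} Yuan W, Sickel W, Yang D. Interpolation of Morrey-Campanato and related smoothness spaces. Sci China Math, 2015, doi:10.1007/s11425-015-5047-8; arXiv:1406.0906
\end{thebibliography}

\end{document}
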